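\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\def\<{{\langle}}
\def\>{{\rangle}}
\def\B{\mathcal{B}}
\def\CP{\mathbb{C}P}
\def\a{\alpha}
\def\h{\mathfrak{h}}
\def\so{\mathfrak{so}}
\newcommand\blfootnote[1]{\begingroup
\renewcommand\thefootnote{}\footnote{#1}
\addtocounter{footnote}{-1}\endgroup}

\begin{document}

\title{Submanifolds of codimension two with nonnegative
intermediate Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the sphere theorem of Weinstein and Moore for Euclidean
submanifolds of codimension two from sectional to intermediate Ricci
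curvature. A compact submanifold $M^n\subset\R^{n+2}$, $n\geq4$, with
$\Ric_2\geq0$ is shown to be covered by a sphere, unless it is a product
of two convex hypersurfaces or a quotient of $\Sf^{n-1}\times\R$. If
$\Ric_k\geq0$ with $2\leq k\leq n/2$, then either the Betti numbers in
degrees $k,\dots,n-k$ vanish, or the submanifold is a product of two convex
hypersurfaces. In particular, $\Ric_3>0$ forces positive Euler
characteristic in even dimensions. Examples show that our assumptions
allow negative sectional curvature, that the sphere theorem fails for
$\Ric_3>0$, and that the statement on the Euler characteristic fails for
$\Ric_4>0$.
\end{abstract}
\blfootnote{\textup{2020} \textit{Mathematics Subject Classification}:
53C20, 53C40, 53C42.}
\blfootnote{\textit{Key words}: Codimension two, intermediate Ricci
curvature, isotropic curvature, Bochner-Weitzenb\"ock operator, sphere
theorem.}

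\section{Introduction}

The subject of this paper is the effect of curvature on the topology of a
compact submanifold $M^n\subset\R^{n+2}$. Weinstein \cite{We} showed that
if its sectional curvature is positive, then every normal plane has an
orthonormal basis whose two shape operators are positive definite. Hence
the curvature operator is positive, and so is the Euler characteristic
when $n$ is even. Moore \cite{Mo2} proved that such a manifold is a
homotopy sphere if $n\geq3$, and it is the standard sphere by \cite{BW}.
The classification for nonnegative sectional curvature is due to Baldin and
Mercuri \cite{BM} and to Florit and Ziller \cite{FZ}.

The intermediate Ricci curvatures $\Ric_k$ interpolate between sectional
curvature $(k=1)$ and Ricci curvature $(k=n-1)$. Their positivity alone
gives little topological information. Reiser and Wraith \cite{RW} found
closed manifolds with $\Ric_k>0$, $k\geq\lfloor n/2\rfloor+2$, and
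arbitrarily large total Betti number. Moreover, $\Sf^m\times\Sf^m$ carries
positive sectional curvature for $2\leq m\leq7$, according to the recent
papers \cite{BH,GFL,LP}. Vanishing of the Betti numbers in degrees
$k,\dots,n-k$ was obtained by Li, Matinpour and Petersen \cite{LMP} when
$\Ric_k$ is pinched from below by the scalar curvature.

Our purpose is to decide for which $k$ the sphere theorem and the
positivity of the Euler characteristic in codimension two remain valid, in
all dimensions $n\geq4$, when sectional curvature is replaced by $\Ric_k$.
We assume only a sign, with no pinching and no condition on the mean
curvature or the normal bundle.

Let $K(X\wedge Y)$ denote the sectional curvature of a Riemannian manifold
$M^n$, and let $1\leq k\leq n-1$. We write $\Ric_k\geq0$ at a point $x$ if
\begin{equation}\label{*}
\sum_{i=1}^kK(X\wedge e_i)\geq0\quad\text{for all orthonormal }
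X,e_1,\dots,e_k\in T_xM,\tag{$\ast$}
\end{equation}
and $\Ric_k>0$ at $x$ if all these sums are positive. The condition becomes
weaker as $k$ increases. Manifolds are connected and have no boundary,
$b_p$ is the $p$-th real Betti number, and a convex hypersurface is the
smooth boundary of a convex body. We prove the following.

\begin{theorem}\label{main}
Let $f\colon M^n\to\R^{n+2}$, $n\geq4$, be an isometric immersion of a
compact Riemannian manifold with $\Ric_k\geq0$, where $2\leq k\leq n/2$.
\vspace{1ex}

\noindent $(i)$ Either $b_p(M^n)=0$ for all $k\leq p\leq n-k$, or $f$ is
the product embedding of two convex hypersurfaces $M_1^p\subset\R^{p+1}$
and $M_2^{n-p}\subset\R^{n-p+1}$ for some $p$ in this range.
\vspace{1ex}

\noindent $(ii)$ If $k=2$, then one of the following holds:
\begin{itemize}
\item[(a)] The universal cover of $M^n$ is diffeomorphic to $\Sf^n$.
\item[(b)] $f$ is the product embedding of two convex hypersurfaces, each
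of dimension at least two.
\item[(c)] $M^n$ is isometric to $(\Sf^{n-1}\times\R)/\Z$, for a product
metric of nonnegative sectional curvature.
\end{itemize}
If $\Ric_k>0$ at some point, then the first alternative holds in each part.
\end{theorem}

In case (a), if $n$ is even and $M^n$ is orientable, then $M^n$ itself is
diffeomorphic to $\Sf^n$, by the Lefschetz fixed point theorem. For
$7\leq n\leq11$, the passage from homeomorphism to diffeomorphism in (a)
uses the preprints \cite{Ch,Cho}. Nothing else in the proof depends on
them.

\begin{corollary}\label{cor}
Let $f\colon M^n\to\R^{n+2}$ be an isometric immersion of a compact
manifold of even dimension $n\geq4$. If $\Ric_3\geq0$, then
$\chi(M^n)\geq0$. If $\Ric_3>0$, then $\chi(M^n)>0$.
\end{corollary}

The product $\Sf^m\times\Sf^m\subset\R^{2m+2}$ has $\Ric_{m+1}>0$. Taking
$m=2$ and $m=3$ completes the answer to the question above: the largest
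admissible index is $k=2$ for the sphere theorem, up to coverings, and
$k=3$ for the Euler characteristic. The same products show that in every
even dimension part $(i)$ gives the optimal index $k=n/2$ for the vanishing
of the middle Betti number.

The main step is algebraic. We show that if $\Ric_k>0$, then the traces of
the second fundamental form over any two $k$-planes make an acute angle.
For $k=1$ this is Weinstein's observation, and it can be read off from the
Gauss equation. For $k\geq2$ the Gauss equation gives it directly only for
orthogonal planes, and the general case rests on a comparison of principal
angles. It follows that there is an orthonormal normal basis with two
$k$-positive shape operators. Part $(i)$ is then obtained from the Bochner
technique, and part $(ii)$ from the theory of isotropic curvature. The
latter has been applied to submanifolds under different hypotheses in
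\cite{MN,GX,Vl}.

Moore's proof of simple connectivity needs definite shape operators, and we
do not decide whether $M^n$ is always simply connected in case (a). For
$k\geq3$ we also make no claim about torsion, or about the Betti numbers in
degrees $2\leq p<k$. In the last section we give spheres with $\Ric_2>0$
and some negative sectional curvature, to which the earlier results do not
apply. We also show that the pointwise argument breaks down in codimension
three, already for $k=1$.

\section{The second fundamental form}

In this section $V$ is a Euclidean space of dimension $n$, $W$ is a
Euclidean plane, and $\a\colon V\times V\to W$ is a symmetric bilinear map.
For $\xi\in W$ we set $A_\xi=\<\a,\xi\>$. The Gauss equation assigns to
$\a$ the curvature tensor
\begin{equation}\label{gauss}
R(X,Y,Z,T)=\<\a(X,Z),\a(Y,T)\>-\<\a(X,T),\a(Y,Z)\>.
\end{equation}
We write $\kappa(X,Y)=R(X,Y,X,Y)$. This is a quadratic function of
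$X\wedge Y$, equal to the sectional curvature when $X,Y$ are orthonormal.
The trace over a subspace $P\subset V$ is denoted by $\tr_P$. A symmetric
bilinear form is called \emph{$k$-positive} (\emph{$k$-nonnegative}) if its
trace over every $k$-plane is positive (nonnegative).

We begin with an elementary case of the convexity theorem of Dines
\cite{Di}.

\begin{lemma}\label{dines}
Let $q_1,q_2$ be quadratic forms, let $u,v$ be linearly independent
vectors, and let $\sigma,\tau>0$. If $\sigma q_l(u)+\tau q_l(v)\leq0$ for
$l=1,2$, then there is a nonzero $X\in\operatorname{span}\{u,v\}$ with
$q_1(X)\leq0$ and $q_2(X)\leq0$.
\end{lemma}

\begin{proof}
Put $X(t)=\sqrt\sigma\cos(t/2)\,u+\sqrt\tau\sin(t/2)\,v$. Then
$q_l(X(t))=m_l+r_l\cos(t-t_l)$ with $2m_l=\sigma q_l(u)+\tau q_l(v)\leq0$.
Each of these two functions is nonpositive on a closed half of the circle
$\R/2\pi\Z$, and any two closed half circles meet.
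\end{proof}

The rest of the paper depends on the next result.

\begin{proposition}\label{acute}
Suppose that the tensor \eqref{gauss} has $\Ric_k>0$, where
$1\leq k\leq n-1$. Then
$$
\<\tr_P\a,\tr_Q\a\>>0\quad\text{for all $k$-planes }P,Q\subset V.
$$
\end{proposition}

\begin{proof}
Let $h=\tr_V\a$ and let $\{e_i\}$ be an orthonormal basis of $V$. Since the
Ricci curvature is positive, \eqref{gauss} gives
\begin{equation}\label{half}
\<\a(X,X),h\>=\Ric(X,X)+\sum_i\|\a(X,e_i)\|^2>0\quad\text{for }X\neq0.
\end{equation}
In particular, $\<\tr_P\a,h\>>0$ for every $k$-plane $P$. Thus the
assertion holds when $P=Q$.

Assume that it fails for some pair. As the Grassmannian is connected, there
are $k$-planes $P,Q$ with $\<\tr_P\a,\tr_Q\a\>=0$. Let $\xi,\eta$ be the
unit vectors in the directions of $\tr_P\a$ and $\tr_Q\a$, respectively.
They form an orthonormal basis of $W$. Write $A(X)=A_\xi(X,X)$ and
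$B(X)=A_\eta(X,X)$. Then
\begin{equation}\label{traces}
\tr_QA=0,\qquad\tr_PB=0.
\end{equation}
Both $\<h,\xi\>$ and $\<h,\eta\>$ are positive, so \eqref{half} yields
\begin{equation}\label{max}
\max\{A(X),B(X)\}>0\quad\text{for all }X\in V\setminus\{0\}.
\end{equation}

\noindent\emph{Step 1.} Let $\pi_P$ and $\pi_Q$ be the orthogonal
projections onto $P$ and $Q$. We claim that
\begin{align}
\max\{B(X),A(\pi_QX)\}&>0\quad\text{for all }X\in P\setminus\{0\},
\label{P}\\
\max\{A(Y),B(\pi_PY)\}&>0\quad\text{for all }Y\in Q\setminus\{0\}.
\label{Q}
\end{align}
By symmetry it is enough to prove \eqref{P}. Suppose that a unit vector
$X\in P$ and its projection $Y=\pi_QX$ satisfy $B(X)\leq0$ and $A(Y)\leq0$.
By \eqref{max} we have $A(X)>0$ and $B(Y)\geq0$. In particular $X\neq Y$,
so that $c=\|Y\|<1$. Moreover,
\begin{equation}\label{s1}
\kappa(X,Y)\leq A(X)A(Y)+B(X)B(Y)\leq0.
\end{equation}
Choose an orthonormal basis $w_1,\dots,w_k$ of $Q$ with $Y=cw_1$. Then
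\begin{equation}\label{s2}
\sum_{i=1}^k\kappa(X,w_i)\leq\<\a(X,X),\tr_Q\a\>=\|\tr_Q\a\|\,B(X)\leq0.
\end{equation}
Since $\<X,w_1\>=c$ and $\<X,w_i\>=0$ for $i\geq2$, the vectors
$$
X,\quad w_1'=\frac{w_1-cX}{\sqrt{1-c^2}},\quad w_2,\dots,w_k
$$
are orthonormal. Furthermore,
$$
\kappa(X,w_1')=\frac{\kappa(X,w_1)}{1-c^2}
=\kappa(X,w_1)+\frac{\kappa(X,Y)}{1-c^2}.
$$
Hence \eqref{s1} and \eqref{s2} give
$\kappa(X,w_1')+\sum_{i\geq2}\kappa(X,w_i)\leq0$. This contradicts
$\Ric_k>0$ and proves the claim.
\vspace{1ex}

\noindent\emph{Step 2.} By the singular value decomposition, there are
orthonormal bases $u_1,\dots,u_k$ of $P$ and $v_1,\dots,v_k$ of $Q$, and
numbers $c_l\geq0$, such that
$$
\pi_Qu_l=c_lv_l,\qquad\pi_Pv_l=c_lu_l.
$$
Set $a_l=A(v_l)$ and $b_l=B(u_l)$. By \eqref{traces} and \eqref{P},
\begin{equation}\label{ab}
\sum_la_l=\sum_lb_l=0,\qquad\max\{a_l,b_l\}>0\quad\text{for every }l.
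\end{equation}
We claim that there are indices $i,j$ such that
\begin{equation}\label{ij}
a_i>0>b_i,\qquad b_j>0>a_j,\qquad a_ib_j\leq|a_j||b_i|.
\end{equation}
Some $b_l$ is negative. Otherwise, by \eqref{ab}, all $b_l$ would vanish
and all $a_l$ would be positive, which is impossible. Likewise, some $a_l$
is negative. Among the indices with $b_l<0$, let $i$ minimize $a_l/|b_l|$,
and put $s=a_i/|b_i|>0$. Then $a_l+sb_l\geq0$ whenever $a_l\geq0$. Since
$\sum_l(a_l+sb_l)=0$, there is an index $j$ with $a_j<0$ and
$a_j+sb_j\leq0$. This is \eqref{ij}.
\vspace{1ex}

\noindent\emph{Step 3.} Apply Lemma \ref{dines} to the forms $B$ and
$A\circ\pi_Q$, the vectors $u_i,u_j$, and the weights $b_j,|b_i|$. The
weighted sum for $B$ is zero. By \eqref{P}, the one for $A\circ\pi_Q$ must
be positive. Together with \eqref{ij}, this gives
$$
c_i^2a_ib_j>c_j^2|a_j||b_i|\geq c_j^2a_ib_j,
$$
and thus $c_i>c_j$. Now apply the lemma to the forms $A$ and
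$B\circ\pi_P$, the vectors $v_i,v_j$, and the weights $|a_j|,a_i$. The
weighted sum for $A$ is zero, so \eqref{Q} and \eqref{ij} give
$$
c_j^2a_ib_j>c_i^2|a_j||b_i|\geq c_i^2a_ib_j.
$$
Thus $c_j>c_i$, and we have reached a contradiction.
\end{proof}

\begin{proposition}\label{frame}
If the tensor \eqref{gauss} has $\Ric_k>0$, then $W$ has an orthonormal
basis $\xi_1,\xi_2$ such that $A_{\xi_1}$ and $A_{\xi_2}$ are
$k$-positive. If $\Ric_k\geq0$, then there is an orthonormal basis for
which both are $k$-nonnegative.
\end{proposition}

\begin{proof}
Let $\Ric_k>0$. By \eqref{half}, the directions of the vectors $\tr_P\a$,
$\dim P=k$, form a compact arc in an open half circle. By Proposition
\ref{acute} its length is less than $\pi/2$. Hence it lies in the open
quadrant spanned by some orthonormal basis $\xi_1,\xi_2$, which means that
$\tr_PA_{\xi_1}>0$ and $\tr_PA_{\xi_2}>0$ for all $P$.

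Now let $\Ric_k\geq0$. The identity in \eqref{half} shows that
$A_h\geq0$, and that $\a=0$ if $h=0$. So we may assume $h\neq0$. For
$\varepsilon>0$, consider $\a_\varepsilon=\a+\varepsilon\<\cdot,\cdot\>h$.
Its sectional curvature on an orthonormal pair $X,Y$ is
$$
\kappa(X,Y)+\varepsilon\big(A_h(X,X)+A_h(Y,Y)\big)+\varepsilon^2\|h\|^2
>\kappa(X,Y).
$$
Thus the first part applies to $\a_\varepsilon$. Any limit of the
resulting bases as $\varepsilon\to0$ has the required property.
\end{proof}

\section{Background}

For a symmetric bilinear form $A$ on $V$, let $R_A$ be the curvature tensor
$$
R_A(X,Y,Z,T)=A(X,Z)A(Y,T)-A(X,T)A(Y,Z).
$$
For every orthonormal basis $\xi_1,\xi_2$ of $W$, equation \eqref{gauss}
reads
\begin{equation}\label{sum}
R=R_{A_{\xi_1}}+R_{A_{\xi_2}}.
\end{equation}
We recall two known properties of the tensors $R_A$, and state the global
results that will be used.

\subsection{The Bochner-Weitzenb\"ock operator}

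On $p$-forms, the Hodge Laplacian is $\Delta=\nabla^*\nabla+\B^{[p]}(R)$.
In an orthonormal basis $\{e_i\}$,
$$
\B^{[p]}(R)=-\sum_{i<j,\;r<s}R_{ijrs}L_{ij}L_{rs},
$$
where $L_{ij}$ is the action on forms of the infinitesimal rotation of the
plane $e_i\wedge e_j$. If $\B^{[p]}(R)\geq0$ on a compact manifold, then
every harmonic $p$-form is parallel.

\begin{lemma}[cf.\ \cite{Sav}]\label{weitz}
If $A$ is $k$-nonnegative and $k\leq p\leq n-k$, then
$\B^{[p]}(R_A)\geq0$.
\end{lemma}

\begin{proof}
Take an eigenbasis of $A$, with eigenvalues $\lambda_i$. Then
$\B^{[p]}(R_A)=-\sum_{i<j}\lambda_i\lambda_jL_{ij}^2$. The operator
$-L_{ij}^2$ fixes the basic form $e^I$ if exactly one of $i,j$ lies in $I$,
and annihilates it otherwise. So $e^I$ is an eigenvector with eigenvalue
$\big(\sum_{i\in I}\lambda_i\big)\big(\sum_{j\notin I}\lambda_j\big)$. Both
sums have at least $k$ terms, and are therefore nonnegative.
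\end{proof}

\subsection{Isotropic curvature}

The isotropic curvature of an orthonormal four-frame $e_1,\dots,e_4$ is
$$
R(Z_1,Z_2,\bar Z_1,\bar Z_2)
=R_{1313}+R_{1414}+R_{2323}+R_{2424}-2R_{1234},
$$
where $Z_1=e_1+ie_2$, $Z_2=e_3+ie_4$, and $R$ is extended complex
multilinearly.

\begin{lemma}[cf.\ \cite{MN}]\label{iso}
If $A$ is $2$-nonnegative ($2$-positive), then $R_A$ has nonnegative
(positive) isotropic curvature.
\end{lemma}

\begin{proof}
Every vector $Z=X+iY$ in the complex span of $Z_1,Z_2$ has $X\perp Y$ and
$\|X\|=\|Y\|$. Hence the Hermitian form $A(Z,\bar Z)=A(X,X)+A(Y,Y)$ is
positive semidefinite (definite) on this span. Its determinant in the basis
$Z_1,Z_2$ is $R_A(Z_1,Z_2,\bar Z_1,\bar Z_2)$.
\end{proof}

\begin{theorem}\label{pic}
Let $N^n$, $n\geq4$, be a compact simply connected Riemannian manifold.
\vspace{1ex}

\noindent $(i)$ If $N^n$ is irreducible and has nonnegative isotropic
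curvature, then it admits a metric of positive isotropic curvature, or it
is a symmetric space, or it is K\"ahler and biholomorphic to $\CP^{n/2}$.
\vspace{1ex}

\noindent $(ii)$ If $N^n$ admits a metric of positive isotropic curvature,
then it is diffeomorphic to $\Sf^n$.
\end{theorem}

Part $(i)$ is due to Seshadri \cite{Se}, the quaternionic K\"ahler case
being symmetric by Brendle \cite{Br1}. In part $(ii)$, the homeomorphism is
the theorem of Micallef and Moore \cite{MM}. This suffices for $n=5,6$,
where there are no exotic spheres. The diffeomorphism is proved in
\cite{Ha,CZ} for $n=4$, in \cite{Cho} for $n=7,8$, in \cite{Ch} for
$9\leq n\leq11$, and in \cite{Br2} for $n\geq12$; see also the account in
\cite{CW}.

\subsection{Submanifolds of codimension two}

\begin{theorem}[\cite{BM,FZ}]\label{fz}
Let $f\colon M^n\to\R^{n+2}$, $n\geq4$, be an isometric immersion of a
compact manifold with nonnegative sectional curvature. Then either $M^n$ is
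diffeomorphic to $\Sf^n$, or one of the alternatives \textup{(b)} and
\textup{(c)} of Theorem \ref{main} holds.
\end{theorem}

\begin{theorem}[\cite{Mo1}]\label{prod}
Let $M_1$ and $M_2$ be compact Riemannian manifolds, each of dimension at
least two. Then every isometric immersion of $M_1\times M_2$ into Euclidean
space with codimension two is a product of two hypersurface immersions.
\end{theorem}

\section{Proof of Theorem \ref{main}}

The equality case requires the following fact about holonomy. It goes back
to Bishop \cite{Bi}, and we include a proof. We identify $\so(T_xM)$ with
$\Lambda^2T_xM$, and vectors with covectors.

\begin{lemma}\label{hol}
Let $f\colon M^n\to\R^{n+2}$, $n\geq5$, be an isometric immersion of a
compact manifold that carries a nonzero parallel $p$-form, where
$2\leq p\leq n-2$. Then the holonomy algebra of $M^n$ is
$\so(r)\oplus\so(n-r)$ for some $2\leq r\leq n-2$.
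\end{lemma}

\begin{proof}
Let $x$ be a maximum point of $\|f\|$, let $V=T_xM$, and let
$\h\subset\Lambda^2V$ be the holonomy algebra. We use twice the following
remark:
\begin{equation}\label{join}
\Lambda^2U_1,\,\Lambda^2U_2\subset\h,\quad U_1\cap U_2\neq0
\quad\Longrightarrow\quad\Lambda^2(U_1+U_2)\subset\h.
\end{equation}
Indeed, if $e\in U_1\cap U_2$ is a unit vector, then $\h$ contains
$e\wedge(U_1+U_2)$, which generates the Lie algebra $\Lambda^2(U_1+U_2)$.

Some shape operator at $x$ is positive definite. Diagonalizing a second one
with respect to it, we obtain a basis $\theta_1,\dots,\theta_n$ of $V$, not
necessarily orthogonal, and nonzero normal vectors $\eta_i$, such that the
second fundamental form is $\sum_i(\theta_i\otimes\theta_i)\eta_i$. By
\eqref{gauss}, the curvature operator at $x$ is
$$
\sum_{i<j}\<\eta_i,\eta_j\>\,
(\theta_i\wedge\theta_j)\otimes(\theta_i\wedge\theta_j).
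$$
Its image lies in $\h$. Hence $\theta_i\wedge\theta_j\in\h$ whenever
$\<\eta_i,\eta_j\>\neq0$.

Join $i$ and $j$ by an edge if $\<\eta_i,\eta_j\>\neq0$. The resulting
graph has at most two components, because the $\eta_i$ are nonzero vectors
in a plane. By \eqref{join}, there is a direct sum $V=U\oplus U'$ with
$\Lambda^2U,\Lambda^2U'\subset\h$, where we allow $U'=0$ and arrange that
$r=\dim U\geq\dim U'$. Then $r\geq3$. The forms annihilated by $\so(n-1)$
have degrees $0,1,n-1,n$, whereas $\h$ annihilates a nonzero $p$-form.
Therefore $\h\neq\Lambda^2V$ and $\dim U'\geq2$.

We claim that $U'=U^\perp$. Suppose that some $y\in U'$ has nonzero
projection $y_U$ onto $U$. Choose a nonzero $y'\in U'$ orthogonal to $y_U$,
and a nonzero $e\in U$ orthogonal to $y_U$ and $y'$. Let $g$ be the
rotation by a right angle in the plane spanned by $y_U$ and $e$. It belongs
to the holonomy group, so $\Lambda^2(gU')\subset\h$. Since $gy'=y'$, we
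obtain $\Lambda^2(U'+gU')\subset\h$ from \eqref{join}. But $U'+gU'$
contains the nonzero vector $gy-y\in U$, and \eqref{join} gives
$\h=\Lambda^2V$. This contradiction proves the claim.

Finally, $U\otimes U^\perp$ is an irreducible real representation of
$\so(U)\oplus\so(U^\perp)$, as $r\geq3$ and $n-r\geq2$. So this subalgebra
is maximal in $\Lambda^2V$, and it equals $\h$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{main}.} By Proposition \ref{frame}, at
each point the curvature tensor has the form \eqref{sum} with $A_{\xi_1}$
and $A_{\xi_2}$ both $k$-nonnegative. Let $\pi\colon\tilde M^n\to M^n$ be
the universal covering and $\tilde f=f\circ\pi$. The Ricci curvature is
nonnegative. By the Cheeger-Gromoll theorem \cite{CG}, the manifold
$\tilde M^n$ is compact unless it has a Euclidean factor. We start with the
second part.
\vspace{1ex}

\noindent $(ii)$ If the sectional curvature is nonnegative, then Theorem
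\ref{fz} gives the conclusion. Assume that some sectional curvature is
negative. We show that (a) holds.

First, $\tilde M^n$ is irreducible. Otherwise, let $X,Y$ be orthonormal
vectors tangent to one factor, and let $Z$ be a unit vector tangent to the
other. Then $K(X\wedge Y)=K(X\wedge Y)+K(X\wedge Z)\geq0$. Both factors,
and hence $\tilde M^n$, would be nonnegatively curved.

It follows that $\tilde M^n$ is compact. By \eqref{sum} and Lemma
\ref{iso} it has nonnegative isotropic curvature, so part $(i)$ of Theorem
\ref{pic} applies. It is not a symmetric space, because compact symmetric
spaces have nonnegative sectional curvature. Suppose that it is
diffeomorphic to $\CP^m$, $m\geq2$, and let $z$ generate $H^2(\CP^m;\Z)$.
The normal bundle of $\tilde f$ is an orientable plane bundle, with Euler
class $dz$ for some integer $d$. Its sum with the tangent bundle is
trivial, so the first Pontryagin classes satisfy $(m+1)z^2+d^2z^2=0$. This
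is impossible. Thus $\tilde M^n$ admits a metric of positive isotropic
curvature, and part $(ii)$ of Theorem \ref{pic} gives (a).
\vspace{1ex}

\noindent $(i)$ Suppose that $b_p(M^n)\neq0$ for some $k\leq p\leq n-k$. If
$n=4$, then $k=p=2$. The manifolds in (a) and (c) have $b_2=0$, so we are
in case (b).

Let $n\geq5$. By \eqref{sum} and Lemma \ref{weitz} we have
$\B^{[p]}(R)\geq0$. Hence $M^n$ carries a nonzero parallel $p$-form. Lemma
\ref{hol} and the de Rham theorem yield
$\tilde M^n=M_1^r\times M_2^{n-r}$, with irreducible factors of dimension
at least two. In particular $\tilde M^n$ is compact. By Theorem \ref{prod},
the immersion $\tilde f$ is a product of two hypersurface immersions.

Each of these hypersurfaces has nonnegative Ricci curvature. Its principal
curvatures therefore satisfy $\lambda_i\sum_j\lambda_j\geq\lambda_i^2$ for
all $i$, and no two of them have opposite signs. So it has nonnegative
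sectional curvature. By Sacksteder's theorem \cite{Sa}, a compact
hypersurface of dimension at least two with this property is embedded as
the boundary of a convex body. Consequently $\tilde f$ is injective, and so
is $\pi$. Thus $f$ is a product of two convex hypersurfaces, and
$b_p(M^n)\neq0$ forces $p\in\{r,n-r\}$.
\vspace{1ex}

In each of the alternatives other than the first, $M^n$ is locally a
Riemannian product with a factor of dimension at least $k$. Taking
$e_1,\dots,e_k$ tangent to that factor and $X$ tangent to the other gives
equality in \eqref{*} at every point. This proves the last assertion.\qed
\vspace{1.5ex}

\noindent\emph{Proof of Corollary \ref{cor}.} Passing to a double cover, we
may assume that $M^n$ is orientable. If $b_1\neq0$, then there is a nonzero
parallel vector field by Bochner's theorem. In this case $\chi(M^n)=0$, and
$\Ric_3$ is nowhere positive. Suppose that $b_1=b_{n-1}=0$. If $n=4$, then
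$\chi(M^n)>0$. If $n\geq6$, we apply part $(i)$ of Theorem \ref{main} with
$k=3$. Either all odd Betti numbers vanish and $\chi(M^n)>0$, or $M^n$ is a
product of two spheres, with $\chi(M^n)\geq0$ and $\Ric_3$ nowhere
positive.\qed

\subsection{Examples}

We first show that Theorem \ref{main} covers submanifolds outside the scope
of Theorem \ref{fz}.

\begin{proposition}\label{graph}
Let $w(x)=(x_1^2-x_2^2)/2$ on the unit sphere $\Sf^n$, $n\geq4$, and define
$f_t\colon\Sf^n\to\R^{n+2}$ by $f_t(x)=(x,tw(x))$. For all $t>1$
sufficiently close to $1$, the induced metric has $\Ric_2>0$ and some
negative sectional curvature.
\end{proposition}

\begin{proof}
Let $g_0$ be the round metric. Viewing $f_t$ as a graph in $\Sf^n\times\R$,
we obtain from the Gauss equation that
$$
R=R_{g_0}+R_S,\qquad
S=\frac{t\operatorname{Hess}w}{\sqrt{1+t^2\|\nabla w\|^2}},\qquad
\operatorname{Hess}w=dx_1^2-dx_2^2-2wg_0.
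$$
Thus $R$ is diagonal in the basis $e_i\wedge e_j$ given by a
$g_0$-orthonormal eigenbasis of $S$. Its entries are $1+s_is_j$, where the
$s_i$ are the eigenvalues of $S$.

By interlacing, the restriction of $dx_1^2-dx_2^2$ to a tangent space has
one eigenvalue in $[-1,0]$, one in $[0,1]$, and the other $n-2$ equal to
zero. The product of two numbers that differ by at most $d$ is at least
$-d^2/4$. Hence, for $t=1$, one of the entries $1+s_is_j$ is nonnegative
and all the others are at least $3/4$. So the curvature operator is
nonnegative with kernel of dimension at most one, which implies
$\Ric_2>0$. By compactness this persists for $t$ near $1$. At the points
with $x_1=x_2=0$, the plane of the first two coordinates has sectional
curvature $1-t^2$.
\end{proof}

Next, consider the standard product $\Sf^m\times\Sf^m\subset\R^{2m+2}$,
$m\geq2$. For a unit tangent vector $X$, the Jacobi operator on $X^\perp$
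is nonnegative. Its kernel has dimension $m$ if $X$ is tangent to a factor,
and dimension one otherwise. Hence $\Ric_{m+1}>0$, and the same holds for
every $C^2$-close immersion. As $b_m=2$, the dichotomy for the middle Betti
number in part $(i)$ of Theorem \ref{main} fails for $k=m+1$. The cases
$m=2$ and $m=3$ show that the indices in part $(ii)$ of the theorem and in
Corollary \ref{cor} cannot be raised.

Finally, in codimension three even positive sectional curvature does not
imply nonnegative isotropic curvature. Let $q\colon\R^4\to\R^3$ be given by
$$
q(x)=\big(x_1^2+x_2^2+72x_3^2+8x_4^2,\;\;16x_1x_3-2x_2x_4,\;\;
2x_1x_4+16x_2x_3\big),
$$
and consider the graph of $q/2$ in $\R^7$. At the origin $\a(X,X)=q(X)$.
Put $p_{ij}=X_iY_j-X_jY_i$. Using \eqref{gauss} and the relation
$p_{12}p_{34}-p_{13}p_{24}+p_{14}p_{23}=0$, we find
$$
\kappa(X,Y)=(p_{12}-24p_{34})^2+8(p_{13}^2+p_{23}^2)
+7(p_{14}^2+p_{24}^2).
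$$
By the same relation, this vanishes only if $X\wedge Y=0$. So the sectional
curvature is positive near the origin. On the other hand, $R_{1234}=-16$,
and the frame $e_1,e_2,e_3,-e_4$ has isotropic curvature $30-32<0$.

\end{document}
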